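# A short proof of the Matsaev–Sodin inequalities for Carleman determinants

Claude

*Autonomous unpublished manuscript*

**Abstract.** Matsaev and Sodin bounded the Schatten $p$-norm of a Hilbert–Schmidt operator, for $1<p<2$, in terms of its imaginary part and the values of its Carleman determinant on the real line. We derive their theorem from two elementary matrix inequalities and one residue computation. The same argument gives their theorem for $p=1$, the optimal coefficient of the imaginary part, and the weak Schatten estimate that they conjectured.

## 1. Results and background

Let $S_p$ be the Schatten class on a separable complex Hilbert space, and let $s_k(T)$ denote the singular values of $T$. The Carleman determinant of an operator $T\in S_2$ with eigenvalues $\mu_k(T)$ is
$$
C_T(z)=\prod_k E(z\mu_k(T)),\qquad E(z)=(1-z)e^z .
$$
Write $x^\pm=\max(\pm x,0)$ and
$$
u_T=\log|C_T|,\qquad 
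\alpha_p^\pm(T)=\frac1\pi\int_{\mathbb R}\frac{u_T^\pm(t)}{|t|^{p+1}}\,dt\in[0,\infty].
$$
In the notation of [MS], $\alpha_p^+(T)=\alpha_p(C_T)$ and $\alpha_p^-(T)=\alpha_p(C_T^{-1})$. The exponential type of an entire function $f$ is
$$
\sigma(f)=\limsup_{r\to\infty}\frac1r\log\max_{|z|=r}|f(z)|.
$$

Throughout, $A=G+iH\in S_2$ with $G$ and $H$ self-adjoint, and $K_p$ denotes constants depending only on $p$. The main theorem of Matsaev and Sodin and its endpoint companion are the following.

**Theorem A** ([MS, Theorem 4]). *For $1<p<2$,*
$$
\|A\|_p\le K_p\left(\|H\|_p+\alpha_p^-(A)^{1/p}\right).
$$

**Theorem B** ([MS, Theorem 1]). *With values in $[0,\infty]$,*
$$
\sigma(C_G)+\alpha_1^+(G)=\alpha_1^-(G)\le\|H\|_1+\alpha_1^-(A).
$$

### Previous work

For quasinilpotent $A$ we have $C_A\equiv1$. Theorem A is then Matsaev's inequality [M], and Theorem B refines a theorem of M. Krein [GK, Chapter IV]. For diagonal $A$, Theorem A is a statement about zeros of canonical products [MS, Theorem 5]. Matsaev, Ostrovskii and Sodin [MOS] extended this scalar statement to subharmonic functions and proved a weak-type version of it.

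The only proof of Theorem A in full generality that I know of is the original one. It first establishes the scalar theorem. It then factors a perturbation determinant and estimates the factors using Weyl's inequalities and Nevanlinna proximity functions. Finally, it turns lower bounds into upper bounds by applying the formulas of Nevanlinna and Carleman in a family of sectors.

Long [L] recently proved that $\tan(\pi/2p)$ is the best constant in $\|G\|_p\le K_p\|H\|_p$ for quasinilpotent $A$ and $1<p<2$. He also treats $p\ge2$. He obtains optimal eigenvalue corrections for arbitrary finite matrices, which give another route to the matrix case of Theorem A and of (1) below. His proof rests on Heinävaara's tracial joint spectral measure [H].

### What is new

The main contribution is the proof of Theorem A in Sections 2 and 3. It needs no separate scalar or quasinilpotent theorem, and no triangular representation, interpolation, joint spectral measure or growth theory of entire functions. It also does not assume in advance that $A\in S_p$. The new step is Lemma 1(b), which bounds a determinant below using the diagonal entries of $|H|$ in an eigenbasis of $G$.

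Section 4 proves Theorem B from the same lemmas. Section 5 obtains two further results.

**Theorem C.** *Let $1<p<2$.*

*(i) For every $A\in S_2$,*
$$
\|G\|_p\le \tan\frac{\pi}{2p}\,\|H\|_p+\Big(p\,\Big|\tan\frac{\pi p}{2}\Big|\,\alpha_p^-(A)\Big)^{1/p}. \tag{1}
$$

*(ii) If $|C_A(t)|\ge1$ for all real $t$, then*
$$
\sup_n n^{1/p}s_n(A)\le K_p\sup_n n^{1/p}s_n(H).
$$

Part (i) contains Long's bound for quasinilpotent operators in this range of $p$, so its first coefficient is optimal. Part (ii) was conjectured in [MS, Section 1]. Its diagonal case follows from [MOS, Corollary 6].

Several ideas are borrowed. The replacement of $H$ by $|H|$ comes from Krein's argument, which [MS] uses for $p=1$. Lemma 1(a) is a matrix form of Livšic's inequality [GK, Chapter IV, Theorem 5.2], and we prove it directly. Lemma 1(b) strengthens the Ostrowski–Taussky inequality $|\det(Q+iD)|\ge\det Q$, and is proved by the kind of induction familiar from Oppenheim's inequality. The function $x-\log(1+x)$ is used on the imaginary axis in [MOS], and the function $\operatorname{Re}\zeta^p$ in Section 5 is the one used by Pichorides [P].

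We use only two basic facts about Carleman determinants [GK, Chapter IV, §2]:

* For $T\in S_2$, we have $\sum_k|\mu_k(T)|^2<\infty$.
* For fixed $z$, the map $T\mapsto C_T(z)$ is continuous on $S_2$.

For a matrix, the definition reads $C_T(z)=\det(I-zT)\,e^{z\operatorname{tr}T}$.

## 2. Two lemmas

**Lemma 1.**

*(a) If $X,Y,P$ are Hermitian matrices with $-P\le Y\le P$, then*
$$|\det(X+iY)|\le|\det(X+iP)|.$$

*(b) If $Q=(q_{jk})$ is positive definite and $D=\operatorname{diag}(d_j)$ is real, then*
$$|\det(Q+iD)|\ge\det Q\,\prod_j\left|1+\frac{id_j}{q_{jj}}\right|.$$

*Proof.* (a) By continuity we may assume $P>0$. Multiplying by $P^{-1/2}$ on both sides, we may assume that $P=I$ and $\|Y\|\le1$. Take an orthonormal basis with $Xe_j=x_je_j$. Since $\langle Ye_j,e_j\rangle$ is real, the $j$-th column of $X+iY$ has squared length $x_j^2+\|Ye_j\|^2\le x_j^2+1$. Hadamard's inequality gives
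$$|\det(X+iY)|\le\prod_j|x_j+i|=|\det(X+iI)|.$$

(b) We use induction on the size. In size one there is equality. In general, write
$$
Q=\begin{pmatrix}Q'&v\\ v^*&q\end{pmatrix},\qquad D=D'\oplus d,\qquad S=(Q')^{-1/2},\qquad \beta=\|Sv\|^2 .
$$
We have $(Q'+iD')^{-1}=S(I+iSD'S)^{-1}S$. The middle factor is a contraction, because $SD'S$ is Hermitian. By the Schur complement formula,
$$
\left|\frac{\det(Q+iD)}{\det(Q'+iD')}\right|
=\left|q+id-v^*(Q'+iD')^{-1}v\right|
\ge|q+id|-\beta
\ge(q-\beta)\left|1+\frac{id}q\right| .
$$
Since $q-\beta=\det Q/\det Q'$, this completes the induction. ∎

For $y>0$ put
$$
k_y(t)=\frac{y^3}{\pi t^2(t^2+y^2)} .
$$

**Lemma 2.** *If $T\in S_2$ has nonnegative imaginary part, then $u_Tk_y$ is integrable on $\mathbb R$ and*
$$
u_T(iy)=-\int_{\mathbb R}u_T(t)k_y(t)\,dt .
$$

*Proof.* Let $w$ be an eigenvalue of $T$. Then $\operatorname{Im}w\ge0$, so $1-zw$ has no zero in the open upper half-plane. Consider there the function
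$$
\frac{\log(1-zw)+zw}{z^2(z^2+y^2)},\qquad \log1=0 .
$$
It is regular at $0$, is $O(|z|^{-3})$ at infinity, and has at worst a logarithmic singularity on $\mathbb R$. Its only possible pole is $iy$. Applying the residue theorem and taking real parts, we get
$$
\log|E(iyw)|=-\int_{\mathbb R}\log|E(tw)|\,k_y(t)\,dt .
$$

Now sum over the eigenvalues. To justify this, note that $\log x\le x-1$ with $x=|1-z|^2$ gives $\log|E(z)|\le|z|^2/2$. Tonelli's theorem therefore applies to the nonnegative functions $|tw|^2/2-\log|E(tw)|$. The added terms contribute a finite amount, since $\sum|\mu_k(T)|^2<\infty$ and $\int t^2k_y\,dt<\infty$. ∎

## 3. Proof of Theorem A

Put $P=|H|$ and $B=G+iP$. Choose an orthonormal basis with $Ge_j=g_je_j$, and set $h_j=\langle Pe_j,e_j\rangle\ge0$. For convex $\varphi\ge0$ with $\varphi(0)=0$, Jensen's inequality gives
$$
\sum_j\varphi(h_j)\le\sum_j\langle\varphi(P)e_j,e_j\rangle=\sum_k\varphi(s_k(H)). \tag{2}
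$$
A subscript $n$ on an operator denotes its compression to the span of $e_1,\dots,e_n$. These compressions converge in $S_2$, and $-P_n\le H_n\le P_n$.

**The real axis.** For real $t\ne0$ and any Hermitian $n\times n$ matrix $Y$,
$$
|C_{G_n+iY}(t)|=|t|^n\,e^{t\operatorname{tr}G_n}\,\big|\det(G_n-t^{-1}I+iY)\big| .
$$
Apply Lemma 1(a) with $Y=H_n$ and with $Y=0$, and let $n\to\infty$. This gives
$$
u_A\le u_B\quad\text{and}\quad u_G\le u_B\qquad\text{on }\mathbb R. \tag{3}
$$

**The imaginary axis.** Define the nonnegative increasing functions
$$
\ell(x)=\tfrac12\log(1+x^2),\qquad \psi(x)=x-\log(1+x)\qquad(x\ge0).
$$
For $y>0$ we have
$$|C_{B_n}(iy)|=e^{-y\operatorname{tr}P_n}\,|\det(I+yP_n-iyG_n)|.$$
Lemma 1(b), with $Q=I+yP_n$ and $D=-yG_n$, gives
$$
u_{B_n}(iy)\ge u_{P_n}(-y)+\sum_{j\le n}\ell\Big(\frac{y|g_j|}{1+yh_j}\Big).
$$
Let $n\to\infty$. By definition, $u_P(-y)=-\sum_k\psi(ys_k(H))$. By Lemma 2 and (3), $u_B(iy)=-\int u_Bk_y\le\int u_A^-k_y$. Hence
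$$
\boxed{\ \sum_j\ell\Big(\frac{y|g_j|}{1+yh_j}\Big)\le\sum_k\psi\big(ys_k(H)\big)+\int_{\mathbb R}u_A^-(t)k_y(t)\,dt\qquad(y>0).\ } \tag{4}
$$

**Integration in $y$.** For $1<p<2$ the constants
$$
a_p=\int_0^\infty\frac{\psi(x)}{x^{p+1}}\,dx,\qquad b_p=\int_0^\infty\frac{x^{2-p}}{1+x^2}\,dx
$$
are finite. For $g,h\ge0$ put
$$
J(g,h)=\int_0^\infty\ell\Big(\frac{yg}{1+yh}\Big)\frac{dy}{y^{p+1}} .
$$
Integrate (4) against $y^{-p-1}dy$. All terms are nonnegative, so Tonelli's theorem and scaling give
$$
\sum_jJ(|g_j|,h_j)\le a_p\|H\|_p^p+b_p\,\alpha_p^-(A). \tag{5}
$$

If $g>h$ and $y\ge1/g$, then $yg/(1+yh)\ge1/2$. Since $\ell(1/2)>1/10$, it follows that $J(g,h)\ge g^p/(10p)$ whenever $g>h$. Thus in all cases
$$g^p\le h^p+10p\,J(g,h).$$
Summing over $j$ and using (2) and (5), we obtain
$$
\|G\|_p^p\le(1+10p\,a_p)\|H\|_p^p+10p\,b_p\,\alpha_p^-(A).
$$
Since $\|A\|_p\le\|G\|_p+\|H\|_p$, Theorem A follows. ∎

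*Remark.* The theorem on entire functions [MS, Theorem 5] is now a corollary. Let $\Pi(z)=\prod_kE(z/z_k)$ with $\sum|z_k|^{-2}<\infty$, and take $A=\operatorname{diag}(1/z_k)$. The bound
$$
\log|E(z)|\le\min(|z|^2/2,\,2|z|) \tag{6}
$$
and Theorem A give
$$
\int_0^\infty\max_{|z|=r}\log|\Pi(z)|\,\frac{dr}{r^{p+1}}
\le K_p\sum_k|z_k|^{-p}
\le K_p\Big(\sum_k\Big|\operatorname{Im}\frac1{z_k}\Big|^p+\alpha_p^-(A)\Big).
$$

## 4. Proof of Theorem B

We keep the notation of Section 3. Note that $k_y(t)/y$ increases to $1/(\pi t^2)$ as $y\to\infty$.

**The inequality.** Assume that its right-hand side is finite. Lemma 1(a) gives
$$|\det(yG_n+iI)|\le|\det(yG_n+i(I+yP_n))|.$$
Letting $n\to\infty$, we get $u_G(iy)\le u_B(iy)+y\|H\|_1$.

By (3), the function $(u_B-u_G)+u_A^-$ is almost everywhere nonnegative and at least $-u_G$. It therefore dominates $u_G^-$. By Lemma 2,
$$
\int u_G^-k_y\le u_G(iy)-u_B(iy)+\int u_A^-k_y\le y\big(\|H\|_1+\alpha_1^-(A)\big).
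$$
Divide by $y$ and let $y\to\infty$.

**The equality.** This is a classical kind of statement about products with real zeros, and we include its proof for completeness. Write $u=u_G$. By Lemma 2,
$$
u(iy)+\int u^+k_y=\int u^-k_y ,
$$
where $u(iy)=\sum_j\ell(y|g_j|)\ge0$. If $\alpha_1^+(G)=\infty$, this forces $\alpha_1^-(G)=\infty$, and the equality holds. Otherwise the limit
$$
c=\lim_{y\to\infty}\frac{u(iy)}y=\alpha_1^-(G)-\alpha_1^+(G)\in[0,\infty]
$$
exists, and $c\le\sigma(C_G)$. It remains to show that $\sigma(C_G)\le c'$ for every finite $c'>c$.

Let $v\ge0$ be the Poisson integral of $u^+|_{\mathbb R}$ in the upper half-plane. The harmonic function $u(z)-v(z)-c'\operatorname{Im}z$ is bounded above on the boundaries of the two upper quadrants. By (6) and dominated convergence, its positive part is $o(|z|^2)$ at infinity. The Phragmén–Lindelöf principle for a right angle shows that it is bounded above by a constant $K$.

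Let $|x+iy|=r$. The $g_j$ are real, so $u(x+iy)\le u(x+ir)$. Also $t^2+r^2\le3((t-x)^2+r^2)$ for real $t$, so $v(x+ir)\le3v(ir)$. Consequently
$$
u(x+iy)\le K+c'r+\frac{3r}\pi\int_{\mathbb R}\frac{u^+(t)}{t^2+r^2}\,dt=c'r+o(r).
$$
Hence $\sigma(C_G)\le c'$. ∎

## 5. Proof of Theorem C

**(i)** Assume that the right-hand side of (1) is finite. By Theorem A, both $g=\|G\|_p$ and $h=\|H\|_p$ are finite. We may assume $g>0$.

Writing $\ell(x)=\int_0^x s(1+s^2)^{-1}ds$ and changing the order of integration, we find that for all $\xi,\eta\ge0$,
$$
J(\xi,\eta)=\frac1p\int_0^\infty\big((\xi-s\eta)^+\big)^p\,\frac{s^{1-p}}{1+s^2}\,ds .
$$
Since $|g_j|\le(|g_j|-sh_j)^++sh_j$, Minkowski's inequality and (2) give
$$\big((g-sh)^+\big)^p\le\sum_j\big((|g_j|-sh_j)^+\big)^p.$$
Therefore (5) implies
$$
J(g,h)\le a_ph^p+b_p\,\alpha_p^-(A). \tag{7}
$$

We now compute $J(g,h)$. The identity $\int_0^\infty\psi(y\zeta)y^{-p-1}dy=a_p\zeta^p$ holds for $\zeta\ge0$. By analytic continuation it also holds on $\mathbb C\setminus(-\infty,0]$. Since
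$$\ell\Big(\frac{yg}{1+yh}\Big)=\psi(yh)-\operatorname{Re}\psi\big(y(h+ig)\big),$$
we obtain $J(g,h)=a_p\big(h^p-\operatorname{Re}(h+ig)^p\big)$. Integration by parts and Euler's beta integral give
$$
a_p=\frac1p\int_0^\infty\frac{x^{1-p}}{1+x}\,dx=\frac{\pi}{p\,|\sin\pi p|},\qquad b_p=\frac{\pi}{2|\cos(\pi p/2)|}.
$$
Thus (7) becomes
$$
-\operatorname{Re}(h+ig)^p\le p\sin\frac{\pi p}2\;\alpha_p^-(A). \tag{8}
$$

Put $\theta_0=\pi/(2p)$ and $\phi_1=\pi/2-\theta_0$. If $g\le h\tan\theta_0$, there is nothing to prove. Otherwise $h+ig=re^{i(\theta_0+\phi)}$ with $0<\phi\le\phi_1$. On this interval $\sin p\phi/\sin^p\phi$ decreases, because its logarithmic derivative is $p(\cot p\phi-\cot\phi)<0$. Hence
$$
-\operatorname{Re}(h+ig)^p=r^p\sin p\phi
\ge\sin(p\phi_1)\Big(\frac{r\sin\phi}{\sin\phi_1}\Big)^p
=\Big|\cos\frac{\pi p}2\Big|\,(g-h\tan\theta_0)^p .
$$
Together with (8), this proves (1).

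**(ii)** Suppose $y|g_j|\ge1$. If $yh_j\ge1$, then $\psi(yh_j)\ge\psi(1)>1/10$. Otherwise the $j$-th term on the left of (4) is at least $\ell(1/2)>1/10$. Since $\psi$ is convex, (2) and (4) give, for every $A\in S_2$,
$$
\#\{j:\ y|g_j|\ge1\}\le20\sum_k\psi\big(ys_k(H)\big)+10\int_{\mathbb R}u_A^-k_y\,dt . \tag{9}
$$

Now assume that $|C_A|\ge1$ on $\mathbb R$ and that $s_k(H)\le Mk^{-1/p}$ for all $k$. The integral in (9) vanishes, and
$$
\sum_k\psi\big(ys_k(H)\big)\le\int_0^\infty\psi\big(yMx^{-1/p}\big)\,dx=p\,a_p\,(yM)^p .
$$
Taking $y=1/s_n(G)$ when $s_n(G)>0$, we get
$$n^{1/p}s_n(G)\le(20p\,a_p)^{1/p}M.$$
The result follows from $s_{2n}(A)\le s_{2n-1}(A)\le s_n(G)+s_n(H)$. ∎
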